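\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hmargin=2cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\rE}{\mathrm E}
\newcommand{\rd}{\mathrm d}
\newcommand{\bfc}{\mathbf c}
\newcommand{\bff}{\mathbf f}
\newcommand{\bft}{\mathbf t}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bfS}{\mathbf S}
\newcommand{\bfV}{\mathbf V}
\newcommand{\bfSigma}{\mathbf\Sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\Var}{Var}
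\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Billiards with random scatterers]{The invariance principle for Sinai billiards with random scatterers: a proof by bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stenlund's vector-valued almost sure invariance principle for a Sinai billiard in which one scatterer is repeatedly moved at random. The hypotheses and conclusions are the original ones. Using densities of bounded variation on unstable curves, we derive exponential loss of memory directly from the geometry of the table and the ergodicity of the unperturbed billiard. The argument needs no stable manifolds, homogeneity strips, coupling construction or anisotropic Banach spaces.
\end{abstract}

\maketitle

\section{Introduction}

If the scatterers of a planar Lorentz gas are displaced at random and then frozen, the particle keeps meeting obstacles it has seen before, and its long-time statistics are very hard to analyze. Ayyer and Lebowitz suggested a more tractable model in which the randomness is renewed as time goes on. A torus carries a fixed gray disk and a movable white one, and the center of the white disk is drawn anew whenever the particle returns to a certain cross section. Stenlund \cite{St} proved a vector-valued almost sure invariance principle for this model, with any error exponent above $\frac14$, for weakly dependent and possibly non-stationary sequences of centers. For fixed scatterers, a vector-valued principle had been obtained in \cite{MN}.

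The proof in \cite{St} checks a criterion of Gou\"ezel \cite{Go} by means of a multiple correlation bound. That bound rests on the time-dependent coupling theory of Stenlund, Young and Zhang \cite{SYZ}, with its homogeneous stable and unstable manifolds, holonomies and magnets, and on time-dependent classes of dynamically H\"older functions. For fixed scatterers, Lepp\"anen and Stenlund \cite{LS} later shortened the verification of the criterion, still starting from the coupling estimates. Other approaches to random or sequential billiards use anisotropic Banach spaces \cite{DZ13,DPZ} or projective cones \cite{DL23,DL25}; see the survey \cite{DL26}. They concern the usual collision map, and they too require homogeneity strips and a substantial construction.

Here we prove the correlation bound from scratch, in three steps.
\begin{enumerate}
\item Along an unstable curve, the \emph{inverse} branches of the billiard map have Lipschitz derivatives, even at grazing collisions. Densities of bounded variation therefore obey a Lasota--Yorke inequality, and homogeneity strips are unnecessary.
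\item Two nearby curves carrying the same density evolve alike, up to errors of bounded variation and summably small mass. This replaces the stable holonomy.
\item Hence a curve may be thickened at small cost. Thickened curves form a compact subset of $L^1$, on which mixing without any rate is enough. The best constant $A$ in the desired exponential bound then satisfies $A\le \frac12A+\mathrm{const}$. This replaces the coupling.
\end{enumerate}

Several ingredients are borrowed. The use of variation comes from interval maps \cite{LY,Ry,Ke}. Families of measured curves and the one-step expansion estimate are standard for billiards \cite{CD,CM}. The matching of nearby curves is modeled on the unstable norm estimates of \cite{DL08,DZ11}. Thickening is an old device, usually attributed to Margulis; for billiard flows see \cite{BNST}. Freezing the past along unstable curves is as in \cite{Ch,St}, and our last two subsections follow \cite{St}.

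Beyond textbook analysis and ergodic theory we quote three results: Gou\"ezel's criterion, Sinai's ergodicity theorem and Hartman's linearization theorem. No estimate from \cite{St} or \cite{SYZ}, and no known rate of mixing, is used. We treat the main theorem of \cite{St}, and not its companion statements on degenerate covariances and on dynamically H\"older observables for fixed tables.

\bigskip
\noindent{\bf How the paper is organized.}
Section~\ref{sec:model} defines the model and Section~\ref{sec:result} states the theorem. Section~\ref{sec:prelim} collects the elementary geometry. The proof is in Section~\ref{sec:proof}.

\section{Mathematical description of the model}\label{sec:model}

\subsection{The table}
We draw the torus as the plane modulo $\bZ^2$. Gray disks of radius $\bar R$ are centered at the points of $\bZ^2$. White disks of radius $R$ are centered at $\bZ^2+(\frac12,\frac12)+\bfc$, where $\bfc$ is \emph{admissible}, meaning $\bfc\in B_\ve=\{|\bfc|<\ve\}$. The parts of the unit grid outside the gray disks are transparent \emph{walls}. As in \cite{St}, we impose the no-overlap and finite horizon conditions
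\[
\max(\bar R,R+\ve)<\tfrac12,\qquad \bar R+R+\ve<\tfrac1{\sqrt2},\qquad
\bar R\ge\tfrac1{2\sqrt2},\qquad \bar R+R-\ve\ge\tfrac12,
\]
and the free zone condition
\[
R+\ve<\frac{(1-2\bar R)^{1/2}-\bar R(1-2\bar R)}{2(1-\bar R)}.
\]
The latter says that no white disk meets a chord from a wall to a gray disk at an end of that wall. The radii are fixed, and all the conditions persist when $\ve$ is decreased. Note that both curvatures exceed $2$.

\subsection{The cross section}
The particle moves at unit speed, reflects elastically from the disks and passes through the walls. A pass is \emph{clean} if the unit segment parallel to the velocity and centered at the crossing point misses the gray disks. The cross section $\cM$ consists of the outgoing vectors on the gray disk and the clean passes. We use the usual coordinates $(r,\vf)$. Here $\vf$ is the clockwise angle from the forward normal to the velocity, and the arclength $r$ increases to the right as one faces along that normal. We call $r$ the horizontal coordinate and $\vf$ the \emph{level}.

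Discarding boundaries, $\cM$ is the union of an open cylinder and four \emph{lenses}, one for each wall and direction of passage. With $r$ measured from the midpoint of the wall, a lens has the form
\[
\{|r|<w_*(\vf)\},
\]
where $w_*$ is continuous, even, strictly decreasing in $|\vf|$ and negative near $\pm\frac\pi2$. Indeed, sliding the unit segment toward a gray disk, or tilting it toward the wall, brings it closer to that disk. In particular, $\cos\vf$ is bounded away from zero on the lenses.

\subsection{The billiard maps}
Let $F_\bfc$ be the first return map to $\cM$ with the white disk at $\bfc$. It preserves the probability measure $\rd\mu=\mathrm{const}\cdot\cos\vf\,\rd r\,\rd\vf$, and reversal of the velocity conjugates it to its inverse. For an admissible sequence $\omega=(\omega_j)_{j\ge0}$, put
\[
\cF_n=F_{\omega_{n-1}}\circ\dots\circ F_{\omega_0},\qquad \cF_0=\mathrm{id}.
\]

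Let $\cD_\bfc$ be the set of points whose trajectory, up to the next return, is tangent to a disk or meets the boundary of a lens. Off $\cD_\bfc$, the value $F_\bfc(x)$ depends smoothly on $(\bfc,x)$. The singularity set $\cS_\bfc$ consists of $\cD_\bfc$ and the points that return at an endpoint of a wall. In \cite{St} the cylinder is also cut along the four vertical segments over these endpoints. We understand ``component of $\cM\setminus\cS_\bfc$'' with these cuts, so observables may jump there too.

\section{Main result}\label{sec:result}

Let $\bP$ be a probability measure on the space of admissible sequences, with expectation $\bE$, and let $\sigma$ be the left shift. Write $\mathfrak F_m^n$ for the sigma-algebra generated by $\omega_m,\dots,\omega_n$, and $\langle g\rangle_k=\frac1k\sum_{j<k}\bE(g\circ\sigma^j)$. The assumptions of \cite{St} are as follows.

\medskip\noindent{\bf(A1)} {\it There are $B,c>0$ such that, for all $n,k\ge0$, the correlation coefficient of any real $f\in L^2(\mathfrak F_0^n)$ and $g\in L^2(\mathfrak F_{n+k}^\infty)$ is at most $Be^{-ck}$ in absolute value.}

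\medskip\noindent{\bf(A2)} {\it The limit $\langle g\rangle_\infty=\lim_k\langle g\rangle_k$ exists for every bounded measurable $g$. There are positive numbers $C_m$ and $r_k\to0$ such that
\[
|\langle g\circ\sigma^\ell\rangle_k-\langle g\rangle_\infty|\le C_mr_k\|g\|_\infty\qquad(k\ge1,\ \ell\ge0)
\]
for bounded $\mathfrak F_0^m$-measurable $g$. For each $\beta>0$ there is $D_\beta$ such that
\[
\sum_{0\le m\le\beta^{-1}\log n}C_mr_{n-m}e^{-\beta m}\le\frac{D_\beta\log n}n\qquad\text{whenever } n>\beta^{-1}\log n.
\]}

\begin{thm}[Stenlund \cite{St}]\label{thm:main}
There is $\ve>0$ with the following property.

\smallskip\noindent\textbf{Assumptions.}
Let $\bP$ satisfy {\bf(A1)} and {\bf(A2)} and be carried by $\Omega_0^{\mathbb N}$, where $\Omega_0\subset B_\ve$ is measurable. Let $\bff:\Omega_0\times\cM\to\bR^d$ be bounded and measurable. Suppose there are $\gamma,C_\bff>0$ such that, for every $\bfc\in\Omega_0$, the function $\bff(\bfc,\cdot)$ has $\mu$-mean zero and is $\gamma$-H\"older with constant $C_\bff$ on each component of $\cM\setminus\cS_\bfc$. Put $\bfA_k(\omega,x)=\bff(\omega_k,\cF_k(x))$, and let $\rE$ be the expectation under $\bP\otimes\mu$.

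\smallskip\noindent\textbf{Consequences.}
\begin{enumerate}
\item Let $\bfV_0(\omega)=\int\bfA_0\otimes\bfA_0\,\rd\mu$ and $\bfV_m(\omega)=\int(\bfA_0\otimes\bfA_m+\bfA_m\otimes\bfA_0)\,\rd\mu$ for $m\ge1$. Then
\[
\bfSigma^2=\sum_{m=0}^\infty\ \lim_{k\to\infty}\frac1k\sum_{\ell=0}^{k-1}\bE(\bfV_m\circ\sigma^\ell)
\]
is a well-defined symmetric positive semidefinite matrix.
\item The sums $\bfS_n=\sum_{k<n}\bfA_k$ satisfy $\frac1n\rE(\bfS_n\otimes\bfS_n)\to\bfSigma^2$.
\item $\bfS_n/\sqrt n$ converges in distribution to $\mathcal N(0,\bfSigma^2)$.
\item For every $\lambda>\frac14$, some probability space carries a process $(\bfA_k^*)$ with the law of $(\bfA_k)$ and independent $\mathcal N(0,\bfSigma^2)$ vectors $\bfB_k$ such that $|\sum_{k<n}(\bfA_k^*-\bfB_k)|=o(n^\lambda)$ almost surely.
\end{enumerate}
\end{thm}

Changing each $\bff(\bfc,\cdot)$ on a null set does not affect the statement. We may assume $\gamma\le1$, and we set $\bff(\bfc,\cdot)=0$ for $\bfc\notin\Omega_0$.

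\section{Preliminaries}\label{sec:prelim}

Throughout, $C$ denotes constants that depend only on the radii. They are uniform in the admissible sequence and remain valid when $\ve$ is decreased.

\subsection{Flights}
A \emph{free path} joins two consecutive collisions with disks. A \emph{flight} joins two consecutive events, an event being a collision or a clean pass.

\begin{lem}\label{lem:flights}
A free path contains at most one clean pass, so every flight has an end on a disk. A return consists of one or two flights. The lengths of flights lie in a fixed interval $[\tau_{\min},\tau_{\max}]$ with $0<\tau_{\min}\le1$.
\end{lem}

\begin{proof}
By the free zone condition, a pass is unclean exactly when its free path begins or ends on a gray disk within distance $\frac12$ of it. Such a pass is the first or the last one on the path.

A free path cannot join opposite walls of a cell, since the midpoint of that segment would lie in the white disk. Suppose it joins adjacent walls, say at $(x,0)$ and $(0,y)$ with $x\le y$. It avoids the disk at the origin, so $y\ge\sqrt2\bar R\ge\frac12$. Its line then comes within $(1-y)/\sqrt2\le\bar R$ of the point $(0,1)$, and does so within distance $\frac12$ of $(0,y)$. So the pass at $(0,y)$ is unclean.

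Thus a free path has at most three passes, and at most one of them is clean. A path between white disks has a pass, which must be clean, so a return has at most two flights. The lower bound on lengths follows from the no-overlap conditions and the definition of a clean pass.
\end{proof}

\subsection{Uniform hyperbolicity}
We use the coordinates $(r,\vf)$ on the white disk as well. Consider a flight of length $\tau$ and direction angle $\theta$ from $(r,\vf)$ to $(r_1,\vf_1)$. Let $\kappa,\kappa_1$ be the curvatures at its ends, zero on a wall. The elementary variational equations \cite[Ch.~2]{CM} read
\begin{equation}\label{eq:flight}
\rd\theta=\rd\vf+\kappa\,\rd r,\qquad
\pm\cos\vf_1\,\rd r_1=\cos\vf\,\rd r+\tau\,\rd\theta,\qquad
\pm\rd\vf_1=\rd\theta\pm\kappa_1\rd r_1,
\end{equation}
with the minus sign if the flight ends on a disk.

An \emph{unstable curve} is a graph $r=w(\vf)$ over an open interval, contained in $\cM$ or in the phase space of the white disk, such that
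\[
\frac1{w'}=\kappa+\frac{\cos\vf}{u}.
\]
Here $u(\vf)$ is a function with Lipschitz constant at most $K_0$, chosen below. We require $u\ge\tau_{\min}$, with $u\le\tau_{\max}+1$ on walls and $u\le2\tau_{\max}+1$ on disks. (Geometrically, $u$ is the distance to the focus of the incoming beam.) Then $w'$ is uniformly Lipschitz and $a\le w'\le C$, where $a=(\kappa_{\max}+\tau_{\min}^{-1})^{-1}$. A horizontal translate of an unstable curve is unstable if it stays in $\cM$. We measure lengths of unstable curves in $\vf$, and put $\Lambda=1+2a$.

\begin{lem}\label{lem:hyp}
{\rm(a)} For $n\ge1$, $D\cF_n$ maps the nonzero vectors with $\rd r\,\rd\vf\ge0$ to vectors with $\rd r\,\rd\vf>0$, and expands them by at least $\Lambda^n/C$. The same holds for $D\cF_n^{-1}$ with the inequalities reversed.

{\rm(b)} A flight, or a return, maps each smooth piece of an unstable curve to an unstable curve. The inverse branch $\psi:\vf_1\mapsto\vf$ satisfies $|\psi'|\le\Lambda^{-1}$, and $\psi'$ is $C$-Lipschitz. For a flight, a piece of length $\ell$ has an image of length at most $C\sqrt\ell$.
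\end{lem}

\begin{proof}
If $\rd r\,\rd\vf\ge0$, there is no cancellation in \eqref{eq:flight}. Hence
\[
|\rd\vf_1|=|\rd\vf|+\kappa|\rd r|+\kappa_1|\rd r_1|,\qquad |\rd r_1|\ge a|\rd\vf_1|,\qquad |\rd r_1|\ge\cos\vf\,|\rd r|.
\]
One of the two curvatures exceeds $2$, and $\cos\vf\ge1/C$ if $\kappa=0$. So the first flight gives $|\rd\vf_1|\ge(|\rd r|+|\rd\vf|)/C$. Once $|\rd r|\ge a|\rd\vf|$, every flight multiplies $|\rd\vf|$ by at least $\Lambda$. Together with time reversal, this proves (a) and the bound on $|\psi'|$.

For the image of an unstable curve, \eqref{eq:flight} gives
\[
u_1=\tau+\frac{u\cos\vf}{\cos\vf+2\kappa u},\qquad
|\psi'|=\frac{1-\kappa_1w_1'}{1+\kappa w'}.
\]
The fraction in $u_1$ is less than $1$ if the flight starts on a disk and equals $u$ otherwise, so $u_1$ has the required range. The fraction has $u$-derivative in $[0,1]$ and bounded $\vf$-derivative, and $|\rd\tau|\le|\rd r|+|\rd r_1|$. Therefore $u_1$ has Lipschitz constant at most $K_0/\Lambda+C$, with $C$ independent of $K_0$. This is at most $K_0$ if $K_0$ is large. The formula for $|\psi'|$ now shows that $\psi'$ is Lipschitz. Finally, $\cos\vf_1|\rd\vf_1|\le C|\rd\vf|$ gives the bound on lengths.
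\end{proof}

\subsection{Singularities}
An arc is \emph{non-increasing} if $\rd r\,\rd\vf\le0$ along it. On a cylinder we subdivide such arcs so that each spans at most a quarter of the circle; an unstable curve spans at most half. Since $w'\ge a$, we have the following transversality property.

\medskip\noindent{\bf(T)} {\it The points of an unstable curve within distance $t$ of a given non-increasing arc have their levels in one interval of length $Ct$.}

\begin{lem}\label{lem:sing}
The set $\cS_\bfc$ is covered by at most $C$ non-increasing arcs. The same holds for trajectories that start on the white disk.
\end{lem}

\begin{proof}
A singular trajectory does one of four things:
\begin{enumerate}
\item[(i)] it is tangent to a disk;
\item[(ii)] it ends at an endpoint of a wall;
\item[(iii)] it crosses a wall at distance exactly $\frac12$ before a gray disk;
\item[(iv)] it leaves a gray disk and crosses a wall at distance exactly $\frac12$.
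\end{enumerate}
These are algebraic conditions of bounded degree in the position and velocity, and they involve boundedly many disks and walls. So they define boundedly many arcs.

In cases (i) and (ii), $\cos\vf\,\rd r+\tau\,\rd\theta=0$ on the last flight, which is a decreasing direction. In case (iii), the pass lies on a side $r=\operatorname{sign}(\vf)\,w_*(\vf)$ of a lens, which is decreasing. By \eqref{eq:flight}, decreasing curves remain so when traced backward.

In case (iv), put the disk at the origin and the wall on the positive first axis. Measure the polar angle $\xi$ of the starting point and the direction $\theta$ clockwise from that axis. Then $\bar R\sin\xi+\frac12\sin\theta=0$, with $\cos\xi>0$ and $\cos\theta>0$. Thus $\theta$, and with it $\vf=\theta-\xi$, decreases as $r=\bar R\xi$ increases.
\end{proof}

\section{The proof}\label{sec:proof}

\subsection{Some definitions}\label{sec:defs}
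A \emph{family} $\nu$ is a measurable collection of unstable curves $r=w_\alpha(\vf)$ in $\cM$ with complex densities $\rho_\alpha(\vf)$, indexed by a measure space. It defines a measure, and has a \emph{mass} and a \emph{norm}:
\[
\nu(g)=\iint g(w_\alpha(\vf),\vf)\rho_\alpha(\vf)\,\rd\vf\,\rd\alpha,\qquad
|\nu|=\int\|\rho_\alpha\|_{L^1}\,\rd\alpha,\qquad
\|\nu\|=\int\Var\rho_\alpha\,\rd\alpha .
\]
Each density is extended by zero, and its total variation $\Var$ includes the jumps at the two ends. Thus $\sup|\rho|\le\Var\rho$ and $|\nu|\le\pi\|\nu\|$. Restricting a density to an interval does not increase its variation. Cutting a curve in two adds at most the sum of the one-sided values of $|\rho|$ at the cut.

The family $(F_\bfc)_*\nu$ is obtained by cutting the curves at $\cD_\bfc$ and giving each image the density $\rho\circ\psi\cdot|\psi'|$. Its mass is $|\nu|$.

Suppose $f$ is a function on $\cM$ whose extension by zero has bounded variation in the two variables $(r,\vf)$. Slice it along the horizontal translates of a curve with $u\equiv1$. This represents $f\,\rd r\,\rd\vf$ by a family with
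\begin{equation}\label{eq:slice}
|\nu|=\|f\|_{L^1},\qquad\|\nu\|\le C\|f\|_{BV}.
\end{equation}
In particular, we regard $\mu$ as a family with $\|\mu\|\le C$.

Fix $\gamma\in(0,1]$ and $L\ge1$. We write $C_*$ for constants that may also depend on $\gamma$ and $L$. Let $\cH$ be the class of complex functions $g$ with $|g|\le1$ and the following property: there are at most $L$ non-increasing arcs such that $|g(x)-g(y)|\le Lt^\gamma$ whenever a path of length $t$ in $\cM$ joins $x$ to $y$ and avoids those arcs. Let $\osc_tg(x)$ be the oscillation of $g$ on the set of points joined to $x$ by paths of length at most $t$. By {\bf(T)}, for every family,
\begin{equation}\label{eq:osc}
\iint\osc_tg\cdot|\rho_\alpha|\,\rd\vf\,\rd\alpha\le C_*t^\gamma\|\nu\|\qquad(g\in\cH,\ t>0).
\end{equation}

Our test functions are the products
\begin{equation}\label{eq:G}
G=\prod_{j=n}^mg_j\circ\cF_j,\qquad g_j\in\cH.
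\end{equation}
Let $G_i$ be $G-\mu(G)$ regarded as a function of the position at time $i$. For $i\le n$ it is given by forward compositions. For $i>n$ we put $G_i=G_{i-1}\circ F_{\omega_{i-1}}^{-1}$ where this is defined, and $G_i=0$ elsewhere. Then $|G_i|\le2$, $\mu(G_i)=0$, and $\nu(G_i)=((F_{\omega_i})_*\nu)(G_{i+1})$ for every family $\nu$.

\subsection{A Lasota--Yorke inequality}

\begin{lem}\label{lem:LY}
There is $\vartheta<1$ such that, for small $\ve$, all admissible sequences and all families,
\[
\|(\cF_n)_*\nu\|\le C\vartheta^n\|\nu\|+C|\nu|\le C\|\nu\|.
\]
\end{lem}

\begin{proof}
Take a short unstable curve on either disk. Follow its beam of rays to the next collision, cutting it into pieces at the rays of types (i), (iii) and (iv). Let $\theta$ and $\theta_1$ be the outgoing directions at the two collisions. We claim that
\begin{equation}\label{eq:onestep}
\sum_{\text{pieces}}\sup\Bigl|\frac{\rd\theta}{\rd\theta_1}\Bigr|\le q<1,
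\end{equation}
with a uniform $q$, if $\ve$ and the length of the curve are small enough. By \eqref{eq:flight},
\[
|\rd\theta_1|\ge\Bigl(1+\frac{2\kappa_1\tau}{\cos\vf_1}\Bigr)|\rd\theta|,
\]
where $\tau$ is now the length of the whole free path. There are at most $C$ pieces, so those on which $\cos\vf_1<\eta$ throughout contribute at most $C\eta$. Call the other pieces \emph{main}.

Fix $\eta$, and let $\ve$ and the length tend to zero. If one ray hits a disk with $\cos\vf_1\ge\eta$, then every ray not stopped earlier hits that disk at nearly the same distance, whatever its admissible position. So all main pieces end on one disk, and $\tau$ is constant on them up to $o(1)$. By the monotonicity found in Lemma~\ref{lem:sing}, the narrow beam has at most one ray of each of the types (iii) and (iv). These divide it into at most three parts. Within a part, the rays make the same clean pass, if any, and so see the same configuration. Other disks can shade only the ends of a part, so each part contains at most one main piece. If there is more than one part, then $\tau\ge\frac12-o(1)$. The main pieces thus contribute at most
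\[
\max\Bigl(\frac1{1+4\tau_{\min}},\ \frac3{1+\kappa_{\min}}+o(1)\Bigr).
\]
Since $\kappa_{\min}>2$, a small $\eta$ gives \eqref{eq:onestep}.

By Lemma~\ref{lem:flights}, $N$ returns involve between $\lfloor N/2\rfloor$ and $2N$ collisions. Also $1\le|\rd\theta/\rd\vf|\le C$ on unstable curves. Consider a curve of length at most $\ell$, where $\ell$ is so small, depending on $N$, that \eqref{eq:onestep} applies at all these collisions (Lemma~\ref{lem:hyp}(b)). The inverse branches $\psi$ of $\cF_N$ on it satisfy
\[
\sum_\psi\sup|\psi'|\le C\sum_{k\ge\lfloor N/2\rfloor}q^k\le\tfrac14
\]
for a suitable fixed $N$. On each image curve,
\begin{equation}\label{eq:var}
\Var(\rho\circ\psi\cdot|\psi'|)\le\bigl(\sup|\psi'|+\operatorname{Lip}(\psi')\cdot\text{length of the image}\bigr)\Var\rho.
\end{equation}
There are at most $C^N$ images, and their lengths tend to zero with $\ell$. So for small $\ell$, the map $\cF_N$ at least halves the variation.

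Cut a general curve once in each interval of a partition of the levels into intervals of length $\ell/2$, at a continuity point where $|\rho|$ is at most its average on that interval. This adds at most $4\|\rho\|_{L^1}/\ell$ to the variation. Hence $\|(\cF_N)_*\nu\|\le\frac12\|\nu\|+C|\nu|$. By \eqref{eq:var}, a single return multiplies the norm by at most $C$. Iteration finishes the proof.
\end{proof}

\subsection{Nearby curves}
Two disjoint unstable curves over the same interval \emph{bound a strip of width $\delta$} if at each level they are joined by a horizontal segment in $\cM$ of length at most $\delta$.

\begin{lem}\label{lem:compare}
Let $W,W'$ bound a strip of width $\delta\le1$, and let $\nu,\nu'$ be given by the same density on $W$ and $W'$. There are families $e_j$, $j\ge1$, with
\[
\|e_j\|\le C\|\nu\|,\qquad|e_j|\le C(\Lambda^{-j}\delta)^{1/2}\|\nu\|,
\]
such that, for every $G$ as in \eqref{eq:G},
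\[
\Bigl|\nu(G_0)-\nu'(G_0)-\sum_{j=1}^me_j(G_j)\Bigr|\le C_*\Lambda^{-\gamma n}\|\nu\|.
\]
\end{lem}

\begin{proof}
We construct finite families $\nu_j,\nu_j'$, starting with $\nu,\nu'$. Their curves come in pairs $V\subset\cF_jW$, $V'\subset\cF_jW'$ with equal densities. Each pair bounds a strip, which is the diffeomorphic image under $\cF_j$ of a part of the original strip. The family $\nu_j$ is a restriction of $(\cF_j)_*\nu$.

A horizontal segment across such a strip pulls back to a non-increasing curve from $W$ to $W'$, of length at most $C\delta$. By Lemma~\ref{lem:hyp}(a), at each time $i\le j$ this curve has length at most
\begin{equation}\label{eq:width}
\delta_i=C\Lambda^{-i}\delta.
\end{equation}
In particular, the strips at time $j$ have width $\delta_j$.

\emph{The inductive step.} For each curve of $(\cF_j)_*\nu$ and each arc of $\cD_{\omega_j}$ that comes within $\delta_j$ of it, mark one point of the curve where this happens. Cut the pairs at the marked levels. Then trim $C\delta_j$ from both ends of every resulting interval. By {\bf(T)}, the strips that remain miss $\cD_{\omega_j}$.

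By Lemma~\ref{lem:hyp}(a), the level curves of $\vf\circ F_{\omega_j}$ are decreasing. Within a strip they therefore span at most $\delta_j/a$ in $\vf$. Trim a further $\delta_j/a$ from both ends of $V$. The level curves through the rest of $V$ then reach $V'$, and their images are horizontal segments that sweep out a new strip. Give both of its sides the density pushed forward from $V$. This defines $\nu_{j+1}$ and $\nu'_{j+1}$. Subtracting densities on common curves, put
\[
e_{j+1}=(F_{\omega_j})_*(\nu_j-\nu_j')-(\nu_{j+1}-\nu'_{j+1}).
\]

\emph{Norms.} The family $\nu_j$ arises from $(\cF_j)_*\nu$ by cutting at the images of the marks and keeping at most one subinterval of each piece. A curve at time $i$ receives at most $C$ marks. Each of them adds to the norm at time $j$ at most $2\Lambda^{i-j}$ times the supremum of the density on that curve. So, even after the cuts at time $j$, Lemma~\ref{lem:LY} gives
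\[
\|\nu_j'\|=\|\nu_j\|\le C\sum_{i\le j}\Lambda^{i-j}\|(\cF_i)_*\nu\|\le C\|\nu\|.
\]
Hence $\|e_{j+1}\|\le C\|\nu\|$.

\emph{Masses.} The parts of $V$ and $V'$ that are lost lie within $C\delta_j$ of the ends of the cut intervals. Their total mass is at most $C\delta_j\|\nu\|$. The rest of $e_{j+1}$ lives on the new $W'$-sides. Let $\rho$ be the density on a cut pair, and let $\psi,\tilde\psi$ be the inverse branches to $V,V'$. Then $|\psi-\tilde\psi|\le\delta_j/a$. Up to sign, the density of $e_{j+1}$ is the derivative of
\[
E(\vf)=\int_{\psi(\vf)}^{\tilde\psi(\vf)}\rho,\qquad\text{where}\qquad
|E|\le C\delta_j\Var\rho,\quad\Var E'\le C\Var\rho.
\]
On an interval $I$ of length at most $t$, we have $\int_I|E'|\le2\sup|E|+t\Var_IE'$. Summing over $C/t$ such intervals with $t=\sqrt{\delta_j}$ gives $\|E'\|_{L^1}\le C\sqrt{\delta_j}\Var\rho$. This proves the bound on $|e_{j+1}|$.

\emph{The remainder.} By telescoping, the quantity to be estimated is $|\nu_m(G_m)-\nu'_m(G_m)|$. Compare the two sides of each strip level by level. By \eqref{eq:width}, the two orbits are joined at time $j$ by a path of length at most $\delta_j$. So \eqref{eq:osc} and Lemma~\ref{lem:LY} give the bound $C_*\sum_{j\ge n}\delta_j^\gamma\|\nu\|$.
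\end{proof}

\subsection{Weak mixing of the unperturbed map}
We need one qualitative fact about $F=F_{\mathbf0}$. Since $\cM$ is not the usual cross section, we deduce it from two classical results.

\emph{Sinai's theorem} \cite{Si}, \cite[Ch.~6]{CM}: the billiard flow on the torus outside finitely many disjoint disks is ergodic for the Liouville measure.

\emph{Hartman's theorem} \cite{Ha}: a $C^2$ diffeomorphism of the plane is $C^1$-conjugate to its derivative near a hyperbolic fixed point.

\begin{lem}\label{lem:mix}
$(F,\mu)$ is weakly mixing.
\end{lem}

\begin{proof}
As a Poincar\'e map of an ergodic flow, $F$ is ergodic. Suppose $h\circ F=zh$ with $|h|=|z|=1$. We must show that $z=1$.

Choose a Lipschitz function $g$ with $|g|\le1$ and $\mu(g\bar h)\ne0$. By Birkhoff's theorem, $\frac1n\sum_{j<n}z^{-j}g\circ F^j\to\mu(g\bar h)h$ on an invariant set of full measure, on which we may also assume $h\circ F=zh$. Call a curve \emph{typical} if almost all of its points lie in that set. Lemma~\ref{lem:compare} gives $\limsup_n|(\nu-\nu')(g\circ F^n)|\le C\sqrt\delta\|\nu\|$. Hence, for typical curves $W,W'$ in the cylinder over an interval $J$, at horizontal distance at most $\delta$,
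\begin{equation}\label{eq:trace}
\Bigl|\int_Wh\,\rd\vf-\int_{W'}h\,\rd\vf\Bigr|\le C_h\sqrt\delta.
\end{equation}
(If they intersect, compare both with the translate of $W$ by $2\delta$.)

The orbit that bounces between the two disks along the diagonal is a regular \emph{fixed point} of $F$. It is hyperbolic with positive eigenvalues, by \eqref{eq:flight}. Take $C^1$ coordinates in a small neighborhood of it, in which $F(X,Y)=(\chi X,Y/\chi)$ with $\chi>1$. Scale them to cover $|X|\le\chi^3$, $|Y|\le2$. Unstable curves there are graphs over $X$ with bounded slope, and $|\rd X/\rd\vf|$ is bounded above and below along them. Let
\[
O_k=\{\chi^{-k}\le X\le\chi^{2-k},\ |Y|\le2\},\qquad O_k'=O_k\cap\{|Y|\le1\}.
\]

We look for a curve that crosses some $O_k$ and on which $h$ is nearly constant. The family $F^n_*\mu$ represents $\mu$ and has norm at most $C$. The sets $O_k$ have bounded overlap. So, given $k_0$ and $n$, there is $k\in[k_0,2k_0]$ such that $O_k$ carries at most $C/k_0$ of the variation of this family. For large $k_0$, a curve that meets $O_k'$ either crosses $O_k$ from side to side or ends in $O_k$. Let $b_\alpha$ be the infimum of the density over the crossing, and put $b_\alpha=0$ if there is none. On $O_k'$, the density is at most $b_\alpha$ plus its variation in $O_k$. Thus
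\[
\chi^{-k}/C\le\mu(O_k')\le C\chi^{-k}\Bigl(\int b_\alpha\,\rd\alpha+\frac C{k_0}\Bigr),
\]
and $\int b_\alpha\,\rd\alpha\ge1/C$ for large $k_0$.

Now $h=z^nh\circ F^{-n}$, and $F^{-n}$ shrinks the curves of $F^n_*\mu$ uniformly. Approximating $h$ by continuous functions, we find functions $h_n$, constant on each of these curves, with $\mu(|h-h_n|)\to0$. Take $n$ large with $k_0$ fixed. We obtain a typical curve $W$ crossing some $O_k$, $k_0\le k\le2k_0$, on which $h$ is arbitrarily close in the mean to a constant $z_0$ with $|z_0|=1$.

Both $F^kW$ and $F^{k+1}W$ contain graphs over $\chi\le X\le\chi^2$ with $|Y|\le2\chi^{-k_0}$. On these, $h$ is close in the mean to $z^kz_0$ and $z^{k+1}z_0$, respectively. So \eqref{eq:trace}, with $J$ independent of $k_0$, gives $|J|\,|1-z|\le CC_h\chi^{-k_0/2}$. Let $k_0\to\infty$.
\end{proof}

\subsection{Exponential loss of memory}

\begin{prop}\label{prop:memory}
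There is $\ve>0$ with the following property. For all $\gamma$ and $L$ there are $C_*$ and $\zeta<1$ such that
\[
|\nu(G_i)|\le C_*\zeta^{n-i}\|\nu\|\qquad(i\ge0)
\]
for all admissible sequences, all families $\nu$ and all $G$ as in \eqref{eq:G}.
\end{prop}

\begin{proof}
Let $\max(\vartheta^{1/2},\Lambda^{-1/8},\Lambda^{-\gamma})\le\zeta<1$. Fix the sequence and $G$. Let $A$ be the smallest constant such that $|\nu(G_i)|\le A\zeta^{n-i}\|\nu\|$ for all $\nu$ and all $i\ge0$. It is finite, since $A\le2\pi\zeta^{-n}$. We will show that $A\le\frac12A+C_*$.

\smallskip
\emph{Step 1: families of small mass.} Push $\nu$ forward $j$ times, where $j\ge0$ is the least integer with $\vartheta^j\|\nu\|\le|\nu|$. By Lemma~\ref{lem:LY}, the norm is then at most $C|\nu|$. Also $\zeta^{-j}\le\vartheta^{-j/2}\le C(\|\nu\|/|\nu|)^{1/2}$. Hence
\begin{equation}\label{eq:small}
|\nu(G_i)|\le CA\zeta^{n-i}\sqrt{|\nu|\,\|\nu\|}.
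\end{equation}

\emph{Step 2: thickening.} Let $\delta>0$ be small. Define $T\nu$ by translating each curve horizontally by a distance uniformly distributed in $(0,\delta)$. On the cylinder, translate to the right. On a lens, first discard the levels with $w_*\le\delta$ and cut at $r=0$, and then translate each half toward the other side. In this way all curves stay in $\cM$, and $\|T\nu\|\le C\|\nu\|$. We have $(T\nu)(h)=\nu(T^*h)$, where $T^*$ is an averaging operator that does not increase the supremum norm.

Each curve contributes the density $\rho(\vf)/\delta$ on a strip of width $\delta$. So the measure $T\nu$ has a density $f$ with respect to $\rd r\,\rd\vf$, and
\begin{equation}\label{eq:BV}
\|f\|_{BV}\le C\|\nu\|/\delta.
\end{equation}

The discarded levels have measure $o(1)$ as $\delta\to0$, so \eqref{eq:small} controls the discarded part. To each remaining curve and its translate we apply Lemma~\ref{lem:compare}, starting at time $i$. By \eqref{eq:small},
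\[
\sum_j|e_j(G_{i+j})|\le CA\zeta^{n-i}\|\nu\|\sum_j\zeta^{-j}(\Lambda^{-j}\delta)^{1/4}\le C\delta^{1/4}A\zeta^{n-i}\|\nu\|.
\]
Integrating over curves and translations, we get
\begin{equation}\label{eq:thick}
|\nu(G_i)-(T\nu)(G_i)|\le(o(1)A+C_*)\,\zeta^{n-i}\|\nu\|\qquad(i\le n).
\end{equation}
Here and below, $o(1)$ depends only on $\delta$ and the radii.

\smallskip
\emph{Step 3: compactness.} Let $\|\nu\|\le1$ and $N\ge1$. Put $\Phi=F_{\omega_{i+N-1}}\circ\dots\circ F_{\omega_i}$ and
\[
\hat\nu=T\nu-(T\nu)(1)\,\mu,\qquad\check\nu=T\Phi_*\hat\nu.
\]
By Lemma~\ref{lem:LY}, $\|\Phi_*\hat\nu\|\le C$. By \eqref{eq:BV}, the densities $\hat f$ and $\check f$ of these two measures lie in the ball of radius $C/\delta$ in $BV$, which is compact in $L^1$. Take a finite $\delta^2$-net $f_1,\dots,f_p$ of this ball in $L^1$. Choose functions $|h_k|\le1$ with $h_kf_k=|f_k|$. Let $f_k$ approximate $\check f$ and let $f_l$ approximate $\hat f$. Since $\int\hat f=0$,
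\[
\|\check f\|_{L^1}\le2\delta^2+\Bigl|\int(T^*h_k)\circ\Phi\cdot\hat f\Bigr|
\le4\delta^2+\Bigl|\int(T^*h_k)\circ\Phi\cdot f_l-\mu(T^*h_k)\int f_l\Bigr|,
\]
with all integrals taken against $\rd r\,\rd\vf$.

The last term is one of \emph{finitely many} correlations. By Lemma~\ref{lem:mix}, there is $N$ for which they are all less than $\delta^2$ when $\Phi=F_{\mathbf0}^N$. As $\bfc\to\mathbf0$, the maps $F_\bfc$ converge to $F_{\mathbf0}$ almost everywhere, and they all preserve $\mu$. So their composition operators on $L^2(\mu)$ converge strongly, and so do products of $N$ of them. For small $\ve$, the correlations are therefore less than $\delta^2$ for every admissible $\Phi$. Thus $\|\check f\|_{L^1}\le5\delta^2$. By \eqref{eq:slice}, the measure $\check\nu$ is represented by a family of mass at most $5\delta^2$ and norm at most $C/\delta$.

\smallskip
\emph{Step 4: conclusion.} Let $i\le n-N$. Since $\mu(G_i)=0$, we have $(T\nu)(G_i)=(\Phi_*\hat\nu)(G_{i+N})$. Apply \eqref{eq:thick} to $\nu$ and to $\Phi_*\hat\nu$, and apply \eqref{eq:small} to $\check\nu$. This yields
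\[
|\nu(G_i)|\le(o(1)A+C_*)\,\zeta^{n-i-N}.
\]
Fix $\delta$ so that this $o(1)$ is at most $\frac14$. That determines $N$ and $\ve$, independently of $\gamma$, $L$ and $\zeta$. Then choose $\zeta$ so that also $\zeta^N\ge\frac12$. For $i>n-N$ we have trivially $|\nu(G_i)|\le2\pi\le4\pi\zeta^{n-i}$. Altogether, $A\le\frac12A+C_*$.
\end{proof}

From now on, $\ve$ is as in Proposition~\ref{prop:memory}. We write $\Cov_\mu(P,G)=\mu(PG)-\mu(P)\mu(G)$, and similarly for other measures.

\begin{cor}\label{cor:multiple}
Let $P=\prod_{j=0}^pg_j\circ\cF_j$ with $g_j\in\cH$, and let $G$ be as in \eqref{eq:G} with $n>p$. Then, for every admissible sequence,
\[
|\Cov_\mu(P,G)|\le C_*\zeta^{(n-p)/2}.
\]
\end{cor}

\begin{proof}
Let $i=\lfloor(p+n)/2\rfloor$. On each curve of $(\cF_i)_*\mu$, replace $P\circ\cF_i^{-1}$ by its value at the midpoint. Call the resulting function of the initial point $\tilde P$. The preimage of such a curve at time $j$ has length at most $C\Lambda^{j-i}$. So \eqref{eq:osc} gives
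\[
\mu(|P-\tilde P|)\le C_*\sum_{j\le p}\Lambda^{-\gamma(i-j)}\le C_*\zeta^{i-p}.
\]
The family $\nu=(\cF_i)_*(\tilde P\mu)$ has norm at most $C$, because each density of $(\cF_i)_*\mu$ has only been multiplied by a constant of modulus at most $1$. Hence $|\mu(\tilde PG_0)|=|\nu(G_i)|\le C_*\zeta^{n-i}$. Since $\Cov_\mu(P,G)=\mu(PG_0)$, the claim follows.
\end{proof}

\subsection{Characteristic function bounds}
The following is a special case of \cite[Theorem~1.3]{Go}. Hypothesis (H) of that paper is weaker than \eqref{eq:H}.

\begin{thm}[Gou\"ezel]\label{thm:Go}
Let $(\bfA_k)_{k\ge0}$ be a centered, uniformly bounded $\bR^d$-valued process, and put $\bfS_{n,\ell}=\sum_{k=\ell}^{\ell+n-1}\bfA_k$. Suppose there are $B',c'>0$ such that
\begin{equation}\label{eq:H}
\Bigl|\Cov\Bigl(e^{\mathrm i\sum_{j=0}^p\bft_j\cdot\bfA_j},\ e^{\mathrm i\sum_{j=n}^m\bft_j\cdot\bfA_j}\Bigr)\Bigr|\le B'e^{-c'(n-p)}
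\end{equation}
for all $p<n\le m$ and all $|\bft_j|\le1$. Suppose also that, for some matrix $\bfSigma^2$ and every $s>0$,
\begin{equation}\label{eq:cov}
\sup_{\ell\ge0,\,n\ge1}n^{-s}\bigl\|\rE(\bfS_{n,\ell}\otimes\bfS_{n,\ell})-n\bfSigma^2\bigr\|<\infty.
\end{equation}
Then conclusions {\rm(3)} and {\rm(4)} of Theorem~\ref{thm:main} hold.
\end{thm}

Our process is bounded, and it is centered because each $F_\bfc$ preserves $\mu$. By Lemma~\ref{lem:sing}, the functions $e^{\mathrm i\bft\cdot\bff(\bfc,\cdot)}$ with $|\bft|\le1$ belong to $\cH$ for one value of $L$. Let $P$ and $G$ be the two exponentials in \eqref{eq:H}. Then
\[
\Cov_{\bP\otimes\mu}(P,G)=\bE\bigl(\Cov_\mu(P,G)\bigr)+\Cov_\bP\bigl(\mu(P),\mu(G)\bigr).
\]
Corollary~\ref{cor:multiple} bounds the first term by $C_*\zeta^{(n-p)/2}$. The variable $\mu(P)$ is $\mathfrak F_0^p$-measurable. By the invariance of $\mu$, the variable $\mu(G)$ is $\mathfrak F_n^m$-measurable. Applying {\bf(A1)} to real and imaginary parts bounds the second term by $4Be^{-c(n-p)}$. This proves \eqref{eq:H}.

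\subsection{Convergence of covariance}
The components of $\bff(\bfc,\cdot)$, divided by a constant, also belong to $\cH$. So Corollary~\ref{cor:multiple} gives $\|\bfV_m\|_\infty\le B''e^{-\beta m}$ for some $B'',\beta>0$. Moreover, $\bfV_m$ is $\mathfrak F_0^m$-measurable. By {\bf(A2)}, the series $\bfSigma^2=\sum_m\langle\bfV_m\rangle_\infty$ is well defined.

The invariance of $\mu$ gives $\rE(\bfS_{n,\ell}\otimes\bfS_{n,\ell})=\sum_{m<n}(n-m)\langle\bfV_m\circ\sigma^\ell\rangle_{n-m}$. Therefore
\[
\rE(\bfS_{n,\ell}\otimes\bfS_{n,\ell})-n\bfSigma^2
=\sum_{m<n}(n-m)\bigl(\langle\bfV_m\circ\sigma^\ell\rangle_{n-m}-\langle\bfV_m\rangle_\infty\bigr)
-\sum_{m\ge0}\min(m,n)\langle\bfV_m\rangle_\infty.
\]
The second sum is bounded. In the first, the terms with $m>\beta^{-1}\log n$ add up to $O(1)$, by the exponential bound. By {\bf(A2)}, the remaining terms add up to $O(\log n)$ when $n>\beta^{-1}\log n$, which excludes only finitely many $n$. All these bounds are uniform in $\ell$.

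This proves \eqref{eq:cov}, and with it conclusion (2). As a limit of covariance matrices, $\bfSigma^2$ is symmetric and positive semidefinite, which completes (1). Theorem~\ref{thm:Go} gives (3) and (4), and Theorem~\ref{thm:main} is proved.\qed

\end{document}
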